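\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\check{H}}
\newcommand{\cp}{\operatorname{cap}_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{The dimension and cohomology of the fine topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
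We show that every nonempty open subset of $\R^n$ has covering dimension
$\lceil p\rceil$ in the $p$-fine topology, $1<p\le n$. Its fine \v Cech
cohomology agrees with the Euclidean one in degrees below $p$, is strictly
larger in degree $\lceil p\rceil$, and vanishes in higher degrees. We also
solve the extension problem for finely continuous maps into arbitrary absolute
neighbourhood retracts. In particular, Cartan's classical fine topology is
two-dimensional on every $\R^n$, $n\ge2$.}

\bigskip

\noindent{\small \emph{Key words and phrases}:
Brouwer's fixed point theorem, Cartan property, \v Cech cohomology, covering
dimension, fine topology, finely continuous, polar set, quasiopen, thin.}

\section{Introduction}

Let $\Om\subset\R^n$ be a nonempty open set, let $1<p\le n$, and write $\Om_p$
for $\Om$ equipped with the $p$-fine topology, i.e.\ the topology generated by
the $p$-superharmonic functions. Our purpose is to find out how much of the
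Euclidean topology of $\Om$ survives in $\Om_p$. The answer is governed by
\[
   k=\lceil p\rceil, \quad \text{the integer satisfying } k-1<p\le k.
\]

The classical results on this question concern connectedness.
Fuglede~\cite{Fug} showed in 1971 that for $p=2$ the fine topology is connected
and locally connected. In the nonlinear theory, Adams--Lewis~\cite{AL} proved
that fine domains are arcwise connected in the Euclidean sense,
Heinonen--Kilpel\"ainen--Mal\'y~\cite{HKMaly} obtained local connectedness, and
Latvala~\cite{Lat} showed that polar sets do not disconnect fine domains. For
general accounts, see Luke\v s--Mal\'y--Zaj\'\i\v cek~\cite{LMZ},
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and Mal\'y--Ziemer~\cite{MZ}.
Bj\"orn--Bj\"orn--Latvala~\cite{BBL} established the basic tools of the theory,
the Cartan, Choquet and Kellogg properties, on metric spaces.

Connectedness is a statement about cohomology in degree zero. We know of no
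earlier results on the higher cohomology or the dimension of $\Om_p$, even for
$p=2$. One difficulty is that finely compact sets are finite, so that all paths
and singular simplices in $\Om_p$ are constant. The space has to be studied
through maps defined on it, and such maps need not have any integrability or
modulus of continuity.

Since no normality is available, covering dimension and \v Cech cohomology are
defined using numerable (also called normal) covers, as in Morita~\cite{Mor}.
For the Euclidean space $\Om$ this gives the dimension $n$ and the usual
cohomology.

\begin{thm}\label{thm-dim}
The covering dimension of\/ $\Om_p$ is $k$.
\end{thm}

\begin{thm}\label{thm-coh}
Let $G$ be an abelian group. The natural homomorphism
\[
    \cH^j(\Om;G)\longrightarrow\cH^j(\Om_p;G)
\]
is an isomorphism if\/ $0\le j<p$. If $j=k$, then it is injective, and it is
not surjective for $G=\Z$. If $j>k$, then $\cH^j(\Om_p;G)=0$.
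\end{thm}

Thus $\R^n_p$ has nonzero integral cohomology in exactly one positive degree,
namely $k$. Theorem~\ref{thm-coh} rests on a comparison of homotopy classes,
Theorem~\ref{thm-classes}.

A map into a metric space $N$ is \emph{finely continuous} if it is continuous
from $\Om_p$ to $N$ at \emph{every} point. Our targets are absolute
neighbourhood retracts (ANRs), which include all manifolds and polyhedra.
For the extension problem no assumption on their homotopy groups is needed.

\begin{thm}\label{thm-ext}
Let $A\subset\Om$ be relatively closed, and let $g$ be a continuous map from a
Euclidean neighbourhood of $A$ into an ANR $N$. Then the following are
equivalent\/\textup{:}
\begin{enumerate}
\item There is a finely continuous map\/ $\Om\to N$ which equals $g$ near $A$.
\item There is a continuous map\/ $\Om\setm\Sigma\to N$ which equals $g$ near
$A$, where $\Sigma\subset\Om\setm A$ is a union, locally finite in\/ $\Om$, of
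simplices of dimension at most $n-k-1$.
\end{enumerate}
\end{thm}

Here ``near'' refers to the Euclidean topology, and $\Sigma$ is empty if $k=n$.
We single out two concrete consequences of these results.

\begin{cor}\label{cor-brouwer}
\begin{enumerate}
\item If\/ $\Om$ is simply connected, then every finely continuous
$f:\Om\to\mathbf{C}\setm\{0\}$ has a finely continuous logarithm.
\item Every finely continuous map of the closed unit ball of\/ $\R^n$ into
itself has a fixed point if and only if $p>n-1$.
\end{enumerate}
\end{cor}

The key step is the following theorem. ``Almost every'' refers to Lebesgue
measure on the tuples of vertices.

\begin{thm}\label{thm-key}
Let $f$ be a finely continuous map from\/ $\Om$ into an ANR $N$. Then $f$ is
continuous and null-homotopic in $N$ on the boundary of almost every
$k$-simplex in\/ $\Om$.
\end{thm}

No exceptional set of capacity zero can be allowed here. Indeed, write
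$x=(x',x'')\in\R^k\times\R^{n-k}$. The sphere-valued map $x'/|x'|$ is
continuous outside a polar set, and the conclusion fails for it. So
Theorem~\ref{thm-key} does not follow from quasicontinuity, which by
\cite[Theorem~1.4]{BBL} amounts to fine continuity quasieverywhere.

When $p>n-1$, a fine neighbourhood of a point contains arbitrarily small
spheres around it. Finely continuous maps are then peripherally continuous in
the sense of Hamilton~\cite{Ham} and Stallings~\cite{Sta}, and the existence of
fixed points in Corollary~\ref{cor-brouwer}\,(b) can also be derived from their
work. For $p\le n-1$, which includes the classical case when $n\ge3$, no such
spheres need exist.

The idea of testing a discontinuous map on generic skeleta comes from the
theory of Sobolev maps, see White~\cite{Whi}, Bethuel~\cite{Bet},
Hang--Lin~\cite{HL} and Bousquet--Ponce--Van Schaftingen~\cite{BPV}. There it
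is combined with energy bounds, which we do not have. Instead, we show that an
obstruction on a set of simplices of positive measure recurs, with a definite
probability, in a nested sequence of balls. This contradicts fine continuity
at their common point. The opposite phenomenon, that obstructions of higher
degree disappear, is deduced from Kilpel\"ainen's theorem~\cite{Kil} on the
infinity sets of $p$-superharmonic functions.

We work only in unweighted $\R^n$, and do not treat general metric spaces or
sheaf cohomology.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{From now on, $1<p\le n$, $k=\lceil p\rceil$, $I=[0,1]$, and\/
$\Om\subset\R^n$ is nonempty and open. Topological notions are Euclidean unless
they are called fine.}

\medskip

Constants denoted by $C$ depend only on $n$ and $p$, and may change from one
occurrence to the next. We write $C_p$ for the Sobolev capacity and $\cp$ for
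the variational capacity, see \cite[Chapter~2]{HKM}. A set $E$ is \emph{polar}
if $C_p(E)=0$. Every polar set is contained in a polar $G_\delta$ set. Since
$p\le k$, affine subspaces of dimension at most $n-k$ are polar.

\begin{deff}
A set $E\subset\R^n$ is \emph{thin} at $x$ if
\[
 \int_0^1\bigl(r^{p-n}\cp(E\cap B(x,r),B(x,2r))\bigr)^{1/(p-1)}\,\frac{dr}{r}
 <\infty.
\]
The \emph{finely open} sets are those whose complement is thin at each of
their points.
\end{deff}

Thinness is preserved by locally bi-Lipschitz homeomorphisms. We shall use the
following known facts.

\begin{thm}\label{thm-known}
\begin{enumerate}
\item The fine topology is the coarsest one making the $p$-superharmonic
functions continuous. In particular, it is completely regular.
\item \textup{(Cartan property)} If $E$ is thin at $x\in\overline{E}\setm E$,
then there is a bounded $p$-superharmonic function $u$ near $x$ with
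$u(x)<\liminf_{E\ni y\to x}u(y)$.
\item If $V$ is finely open and $\eps>0$, then $V\cup W$ is open for some open
$W$ with $C_p(W)<\eps$.
\item \textup{(Quasi-Lindel\"of principle)} Any union of finely open sets
differs by a polar set from the union of countably many of them.
\item Every polar $G_\delta$ set equals\/ $\{u=\infty\}$ for some
$p$-superharmonic $u$ in\/ $\R^n$.
\end{enumerate}
\end{thm}

For (a) and (b), see Kilpel\"ainen--Mal\'y~\cite{KM} or \cite{BBL}. Part~(c)
comes from the Choquet property, see \cite[Theorem~1.4]{BBL}. Part~(d) is
\cite[Theorem~2.3]{HKMaly}, and (e) is proved in \cite{Kil}.

Throughout, $N$ is an ANR. We embed it in a normed space $(Y,\|\cdot\|)$ so
that there are an open set $O\subset Y$ and a retraction $\rho:O\to N$, see
Hu~\cite{Hu}. A map into $N$ is null-homotopic in $N$ if and only if it is so
in $O$. Open subsets of normed spaces are ANRs, and every Eilenberg--MacLane
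space $K(G,j)$ is homotopy equivalent to an ANR.

For a topological space $X$, let $[X,N]$ be the set of homotopy classes of
continuous maps. A \emph{fine homotopy} is a continuous map
$H:\Om_p\times I\to N$. As $I$ is compact, $x\mapsto H(x,\cdot\,)$ is then
finely continuous into $C(I,Y)$ with the supremum norm.

Let $X$ be a completely regular Hausdorff space. By Morita~\cite{Mor},
\begin{equation}\label{eq-morita}
  \cH^j(X;G)\cong[X,K(G,j)] \text{ naturally},
  \qquad \cH^j(X;G)=0 \text{ if } j>\dim X.
\end{equation}
Moreover, $\dim X=\dim\beta X$, where $\beta X$ is the Stone--\v Cech
compactification, see Engelking~\cite[Section~7.1]{Eng}. By Alexandroff's
characterization of dimension for compact spaces, \emph{$\dim X\le m$ if and
only if every bounded continuous map $X\to\R^{m+1}$ is a uniform limit of
continuous maps omitting\/~$0$}. (If $f$ omits $0$, then
$f\max\{1,\eta/|f|\}$ is $\eta$-close to $f$, and its extension to $\beta X$
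omits $0$.)

A \emph{$j$-simplex} in a set $U\subset\R^n$ is an affine map $\sigma$ from the
standard simplex $\Delta^j$ into $U$. We identify it with its tuple of
vertices, and also use $\sigma$ for its image. The \emph{probability in a ball
$B$} of a family of $j$-simplices is its outer measure with respect to the
normalized Lebesgue measure on $B^{j+1}$.

The set $\Om$ has locally finite linear triangulations subordinate to any open
cover. Moving each vertex within a sufficiently small ball, depending on the
vertex, gives another such triangulation, cf.\ Munkres~\cite[Section~8]{Mun}.
By moving the vertices independently at random, we can therefore arrange that
no $k$-simplex of the triangulation belongs to a given null family.

\section{Thin sets and generic simplices}

Let $s=n-k+1$ and note that $s>n-p$. The Hausdorff content $\Hc(E)$ is the
infimum of $\sum_i r_i^s$ over all covers of $E$ by balls with radii $r_i$. For
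a ball $B$ of radius $r$, put
\[
     \Theta(E,B)=r^{-s}\Hc(E\cap B).
\]
Then $\Theta(\,\cdot\,,B)$ is subadditive and $\Theta(B,B)=1$. We first recall
a standard estimate.

\begin{lem}\label{lem-content}
Let $B=B(y,r)$, and let $w\in W^{1,p}_0(B(y,2r))$ satisfy $w\ge1$ in a
neighbourhood of $E\cap B$. Then
\[
    \Theta(E,B)\le Cr^{p-n}\int|\nabla w|^p\,dx.
\]
In particular, $\Theta(E_i,B)\to0$ if $C_p(E_i)\to0$.
\end{lem}

\begin{proof}
Let $z\in E\cap B$ and $r_i=2^{2-i}r$. Telescoping with the Poincar\'e
inequality gives
\[
   1\le C\sum_{i=0}^\infty
   \biggl(r_i^{p-n}\int_{B(z,r_i)}|\nabla w|^p\,dx\biggr)^{1/p}.
\]
Since $\sum_i(r_i/r)^{(s-n+p)/p}\le C$, there is $i$ such that
$(r_i/r)^s\le Cr^{p-n}\int_{B(z,r_i)}|\nabla w|^p\,dx$. The $5$-covering lemma
now yields the estimate. For the last part, multiply functions admissible for
$C_p(E_i)$ by a fixed cutoff function.
\end{proof}

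The Cartan property turns thinness at one point into an estimate which is
uniform on a fine neighbourhood and at all small scales.

\begin{lem}\label{lem-thin}
Let $E$ be thin at $x$ and let $\eps>0$. Then there are a finely open
$V\ni x$ and $r_0>0$ such that
\[
   \Theta(E,B(y,r))<\eps \quad\text{for all } y\in V \text{ and } 0<r<r_0.
\]
\end{lem}

\begin{proof}
As $\Hc(\{x\})=0$, we may assume that $x\notin E$. The claim is clear if
$x\notin\overline{E}$. Otherwise Theorem~\ref{thm-known}\,(b) provides, after
normalization, a bounded $p$-superharmonic $u$ with $u(x)=0$ and $u\ge1$ on $E$
near $x$. Let $\eta>0$. By lower semicontinuity there is $R>0$ such that
$v=u+\eta$ is positive in $B(x,R)$ and $v>1$ on $E\cap B(x,R)$. The set
$V=\{y\in B(x,R/2):v(y)<2\eta\}$ is finely open and contains~$x$.

Let $y\in V$ and $r<R/10$. Take $\varphi\in C_0^\infty(B(y,2r))$ with
$0\le\varphi\le1$, $\varphi=1$ in $B(y,r)$ and $|\nabla\varphi|\le C/r$. Put
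$w=\varphi\min\{v,1\}$ and $\beta=(p-1)/2$. The Caccioppoli and weak Harnack
inequalities for positive supersolutions
\cite[Lemma~3.57 and Theorem~3.59]{HKM} give
\begin{align*}
 \int|\nabla w|^p\,dx
 &\le C\int|\nabla v|^pv^{-1-\beta}\varphi^p\,dx
      +Cr^{-p}\int_{B(y,2r)}v^\beta\,dx\\
 &\le Cr^{-p}\int_{B(y,2r)}v^\beta\,dx\le Cr^{n-p}v(y)^\beta.
\end{align*}
By Lemma~\ref{lem-content}, $\Theta(E,B(y,r))\le C\eta^\beta$, which is less
than $\eps$ for small $\eta$.
\end{proof}

\begin{lem}\label{lem-hit}
If $j\le k-1$, then the $j$-simplices meeting $E$ have probability at most
$C\Theta(E,B)$ in any ball $B$.
\end{lem}

\begin{proof}
Let $B$ have radius $r$. By subadditivity it suffices to bound the probability
of meeting a ball $B(z,t)$, $t<r$, by $C(t/r)^s$. Take a $(t/r)$-net in
$\Delta^j$ with at most $C(r/t)^j$ points. If $\sigma$ meets $B(z,t)$, then
$\sigma(\lambda)\in B(z,Ct)$ for some $\lambda$ in the net. One barycentric
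coordinate of $\lambda$ is at least $1/k$. Integrating first over the
corresponding vertex shows that, for fixed $\lambda$, this has probability at
most $C(t/r)^n$. The total is at most $C(t/r)^{n-j}\le C(t/r)^s$.
\end{proof}

\emph{In the rest of this section and in the next one, $f:\Om\to N$ is finely
continuous.} For $c\in Y$ and $\eta>0$ we put
\[
     E(c,\eta)=\{y\in\Om:\|f(y)-c\|\ge\eta\}.
\]
Note that $E(f(x),\eta)$ is thin at $x$.

\begin{deff}
A simplex $\sigma$ in $\Om$ is \emph{regular} if $f|_\sigma$ is continuous and,
for every $\eta>0$,
\[
    \lim_{r\to0}\,\sup_{y\in\sigma}\Theta\bigl(E(f(y),\eta),B(y,r)\bigr)=0.
\]
\end{deff}

\begin{lem}\label{lem-regular}
If $j\le k-1$, then almost every $j$-simplex in\/ $\Om$ is regular.
\end{lem}

\begin{proof}
For $x\in\Om$ and $m=1,2,\ldots$, Lemma~\ref{lem-thin} gives a finely open
$V_{x,m}\subset\Om$ containing $x$, and $r_{x,m}>0$, such that
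\[
  \|f(y)-f(x)\|<\frac1m \quad\text{and}\quad
  \Theta\bigl(E(f(x),1/m),B(y,r)\bigr)<\frac1m
\]
whenever $y\in V_{x,m}$ and $r<r_{x,m}$. By the quasi-Lindel\"of principle we
can select countably many of these sets so that, for each $m$, the selected
$V_{x,m}$ cover $\Om$ outside a fixed polar set $P$. By
Theorem~\ref{thm-known}\,(c), there are open $W_i\supset P$ with
$C_p(W_i)\to0$ such that $V\cup W_i$ is open for all selected $V$.

Lemmas~\ref{lem-content} and~\ref{lem-hit} show that almost every $j$-simplex
$\sigma$ misses some $W_i$. The selected sets then meet $\sigma$ in relatively
open sets, and for each $m$ finitely many $V_{x,m}$ cover $\sigma$. Hence
$f|_\sigma$ is continuous. Since $E(f(y),2/m)\subset E(f(x),1/m)$ for
$y\in V_{x,m}$, the limit condition holds as well.
\end{proof}

We will need to choose infinitely many simplices at once. The following is an
elementary relative of the local lemma of Erd\H os--Lov\'asz~\cite{EL}. The
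vertices of our complexes are enumerated, which orders the vertices of each
simplex.

\begin{lem}\label{lem-select}
For every $M\ge2$ there is $\delta=\delta(n,M)>0$ with the following property.
Let $L$ be a countable simplicial complex in which each vertex belongs to at
most $M$ simplices. Assign a ball $D_v$ to each vertex and a ball $B_\tau$ to
each simplex, so that $D_v\subset B_\tau$ and\/ $\diam B_\tau\le M\diam D_v$ for
$v\in\tau$. For each $\tau$, let $\E_\tau$ be a family of simplices of the same
dimension as $\tau$, with probability less than $\delta$ in $B_\tau$.

Then there is a map $a:L\to\R^n$, affine on each simplex, such that
$a(v)\in D_v$ and $a|_\tau\notin\E_\tau$ for all $v$ and $\tau$.
\end{lem}

\begin{proof}
Enlarging $\E_\tau$, we may assume that it is Borel. Each simplex has at most
$M$ vertices. If the points $a(v)$ are independent and uniformly distributed in
$D_v$, then the event $a|_\tau\in\E_\tau$ has probability at most
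$M^{nM}\delta$.

Now fix the points $a(v)$ one at a time. Each step affects the conditional
probabilities of at most $M$ events. By Fubini's theorem and Chebyshev's
inequality, $a(v)$ can be chosen so that none of them grows by more than a
factor $2M$. When all vertices of $\tau$ have been fixed, the conditional
probability of its event is $0$ or $1$, and is at most $(2M)^MM^{nM}\delta$. It
is thus $0$ if $\delta$ is small.
\end{proof}

\section{Finely continuous maps on $k$-simplices}

We call a $k$-simplex $\sigma$ in $\Om$ \emph{trivial} if $f\circ\sigma$ is
continuous and null-homotopic on $\bdy\Delta^k$. By Lemma~\ref{lem-regular} and
Fubini's theorem, almost every $k$-simplex has regular facets, i.e.\ regular
$(k-1)$-dimensional faces. Theorem~\ref{thm-key} is therefore contained in the
following result.

\begin{thm}\label{thm-trivial}
Every $k$-simplex in\/ $\Om$ with regular facets is trivial.
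\end{thm}

\begin{proof}
There is $M=M(k)\ge2$ such that $\Delta^k$ has arbitrarily fine triangulations
in which each vertex belongs to at most $M$ simplices. For instance, identify
$\Delta^k$ with $\{1\ge z_1\ge\dots\ge z_k\ge0\}$ and cut it by the hyperplanes
$mz_i\in\Z$ and $m(z_i-z_j)\in\Z$, with $m$ large. Let $\delta$ be given by
Lemma~\ref{lem-select}. Call a ball $B\Subset\Om$ \emph{heavy} if the
nontrivial $k$-simplices have probability at least $\delta$ in $B$.

\medskip
\emph{Claim. If an open set $U\subset\Om$ contains a nontrivial $k$-simplex
$\sigma$ with regular facets, then there are arbitrarily small heavy balls
$B\Subset U$.}
\medskip

Assume that no sufficiently small ball $B\Subset U$ is heavy. Choose $\eta>0$ so
that the $2\eta$-neighbourhood of the compact set $f(\sigma(\bdy\Delta^k))$
lies in $O$. Let $r>0$ be small, and take a triangulation $L$ of $\Delta^k$ as
above with $\diam\sigma(\tau)<r$ for all $\tau\in L$. Pick a vertex $v_\tau$ of
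each $\tau$ and put
\[
    D_v=B(\sigma(v),r) \quad\text{and}\quad B_\tau=B(\sigma(v_\tau),2r).
\]
For small $r$, we have $B_\tau\Subset U$ and no $B_\tau$ is heavy.

If $\dim\tau=k$, let $\E_\tau$ consist of the nontrivial $k$-simplices in
$B_\tau$. If $\dim\tau=k-1$ and $\tau\subset\bdy\Delta^k$, let $\E_\tau$ consist
of the simplices meeting $E(f(\sigma(v_\tau)),\eta)$. Otherwise let $\E_\tau$ be
empty. Since the facets of $\sigma$ are regular, Lemma~\ref{lem-hit} shows that
all these families have probability less than $\delta$ when $r$ is small. Let
$a$ be given by Lemma~\ref{lem-select}.

Every $k$-simplex $a|_\tau$ is trivial. Hence $f\circ a$ is continuous on the
$(k-1)$-skeleton of $L$, and this restriction extends to a continuous map
$\Delta^k\to N$. For a $(k-1)$-simplex $\tau\subset\bdy\Delta^k$ and $z\in\tau$
we have
\[
  \|f(a(z))-f(\sigma(z))\|<\eta+\|f(\sigma(v_\tau))-f(\sigma(z))\|<2\eta
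\]
if $r$ is small, by the uniform continuity of $f\circ\sigma$ on $\bdy\Delta^k$.
So $f\circ\sigma$ and $f\circ a$ are linearly homotopic in $O$ on
$\bdy\Delta^k$. Thus $\sigma$ is trivial, and this contradiction proves the
claim.

Now suppose that the theorem fails. By the claim there is a heavy ball. Every
heavy ball contains a nontrivial $k$-simplex with regular facets, so the claim
can be applied repeatedly. We obtain heavy balls $B_{i+1}\Subset B_i$ with
radii $r_i\to0$, and a point $x\in\bigcap_iB_i$.

Choose $\eta>0$ so that the $\eta$-ball around $f(x)$ in $Y$ lies in $O$, and
let $E=E(f(x),\eta)$. A $k$-simplex whose facets are regular and miss $E$ is
trivial, because $f$ maps its boundary into a convex subset of $O$. Hence, by
Lemmas~\ref{lem-hit} and~\ref{lem-thin},
\[
   \delta\le C\Theta(E,B_i)\le C\Theta(E,B(x,2r_i))\to0,
   \quad\text{as } i\to\infty,
\]
which is impossible.
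\end{proof}

\section{Fine homotopies}

In this section we compare fine and ordinary homotopy classes. Conditions on
homotopy groups are required at all base points.

\begin{thm}\label{thm-classes}
Assume that $\pi_i(N)=0$ for $k<i\le n$. Then the natural map
$[\Om,N]\to[\Om_p,N]$ is injective. If also $\pi_k(N)=0$, then it is bijective.
\end{thm}

For the surjectivity we realize a finely continuous map as the boundary values
of a continuous map in a half-space. Divide $\R^n\times(0,\infty)$ into the
cubes $Q\times[l,2l]$, where $Q$ is a dyadic cube of side $l$, and take the
barycentric subdivision of the resulting cell complex. In this triangulation
each vertex belongs to at most $C$ simplices. A simplex containing $(y,t)$ has
diameter at most $Ct$ and lies between the heights $t/2$ and $2t$.

For a vertex $v=(x_v,t_v)$ put $D_v=B(x_v,t_v)$. For a simplex $\tau$ pick one
of its vertices $v$ and put $B_\tau=B(x_v,\Lambda t_v)$, where
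$\Lambda=\Lambda(n)$ is so large that $D_{v'}\subset B_\tau$ for all vertices
$v'$ of $\tau$. We denote the radius of $B_\tau$ by $r_\tau$. Let
\[
     d(x)=c\min\{1,\dist(x,\R^n\setm\Om)\},
\]
and let $L$ consist of the $(n+1)$-simplices which meet
$\{(x,t):x\in\Om,\ 0<t\le d(x)\}$, together with their faces. We choose
$c=c(n)\in(0,1)$ so small that $B_\tau\subset\Om$ for all $\tau\in L$.

\begin{prop}\label{prop-half}
Assume that $\pi_i(N)=0$ for $k\le i\le n$, and let $f:\Om\to N$ be finely
continuous. Then there is a continuous $F:L\to N$ such that
\begin{equation}\label{eq-H}
   H(x,0)=f(x), \qquad H(x,\theta)=F(x,\theta d(x)), \quad 0<\theta\le1,
\end{equation}
is a fine homotopy. If $N=\R^m$, then $F$ can be chosen affine on each simplex.
\end{prop}

\begin{proof}
Let $\delta$ be the constant from Lemma~\ref{lem-select} for $L$ and the balls
above. Fix $0<\eps<\frac12$ such that $C\eps<\delta$, with $C$ from
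Lemma~\ref{lem-hit}. For $\dim\tau\le k-1$, let
\[
  \omega_\tau=\inf\{\eta>0:\Theta(E(c,\eta),B_\tau)<\eps
        \text{ for some } c\in Y\}.
\]
If $\omega_\tau<\infty$, choose $c_\tau\in Y$ so that
$E_\tau=E(c_\tau,\omega_\tau+r_\tau)$ satisfies $\Theta(E_\tau,B_\tau)<\eps$.
Otherwise let $E_\tau$ be empty. Let $\E_\tau$ consist of the simplices in
$B_\tau$ which meet $E_\tau$ or are not regular. For $\dim\tau=k$, let $\E_\tau$
consist of the nontrivial $k$-simplices in $B_\tau$, and for $\dim\tau>k$ let it
be empty. By Lemmas~\ref{lem-hit} and~\ref{lem-regular} and
Theorem~\ref{thm-key}, we can apply Lemma~\ref{lem-select} to obtain a map $a$.

Put $F=f\circ a$ on the $(k-1)$-skeleton of $L$, where it is continuous. We
extend $F$ over the remaining simplices in order of increasing dimension. This
is possible over the $k$-simplices since $a|_\tau$ is trivial, and over the
higher ones by the assumption on $N$. Whenever the convex hull of $F(\bdy\tau)$
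lies in $O$, we use a specific extension: take the cone in $Y$ from a point of
$F(\bdy\tau)$ and compose with $\rho$.

We claim that for all $x\in\Om$ and $\eta>0$ there are a finely open $V\ni x$
and $t_0>0$ such that
\begin{equation}\label{eq-limit}
   \|F-f(x)\|<\eta \quad
   \text{on every simplex of $L$ which meets } V\times(0,t_0).
\end{equation}
Let $E=E(f(x),\eta/5)$. If $\tau$ is a face of a simplex containing $(y,t)$,
then $B_\tau\subset B(y,Ct)$ and $t/C\le r_\tau\le Ct$. By
Lemma~\ref{lem-thin}, we can therefore choose $V$ and $t_0$ so that
$\Theta(E,B_\tau)<\eps$ and $r_\tau<\eta/5$ for all such $\tau$ when
$(y,t)\in V\times(0,t_0)$. If $\dim\tau\le k-1$, it follows that
$\omega_\tau\le\eta/5$. As $2\eps<1$, some point of $B_\tau$ lies outside
$E\cup E_\tau$, whence $\|c_\tau-f(x)\|<3\eta/5$. Since $a(\tau)$ misses
$E_\tau$, we get $\|F-f(x)\|<\eta$ on $\tau$.

This proves \eqref{eq-limit} on the faces of dimension at most $k-1$. To pass
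from one dimension to the next, choose $\eta'>0$ so that the $\eta'$-ball
around $f(x)$ lies in $O$ and is mapped by $\rho$ into the $\eta$-ball. If
$\|F-f(x)\|<\eta'$ on $\bdy\tau$, then the cone extension was used, and
$\|F-f(x)\|<\eta$ on $\tau$. Thus \eqref{eq-limit} follows by induction.

The map $H$ is continuous for $\theta>0$. By \eqref{eq-limit} and the fine
continuity of $f$, it is also continuous at the points $(x,0)$ of
$\Om_p\times I$. Finally, if $N=\R^m$, then \eqref{eq-limit} remains true when
$F$ is replaced by the affine interpolation of its values at the vertices.
\end{proof}

In particular, a real-valued finely continuous function is the pointwise limit
of the continuous functions $H(\,\cdot\,,1/i)$. This recovers the known fact
that such functions are of Baire class one, cf.\ \cite{LMZ}.

For the injectivity we apply Theorem~\ref{thm-key} with a space of paths as
target.

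\begin{lem}\label{lem-path}
Let $H$ be a fine homotopy between two continuous maps $g_0,g_1:\Om\to N$. Then,
for almost every $k$-simplex $\sigma$ in\/ $\Om$, the map
$(z,\theta)\mapsto H(\sigma(z),\theta)$ is continuous and null-homotopic on
$\bdy(\Delta^k\times I)$.
\end{lem}

\begin{proof}
There are countably many convex open sets $D\subset\Om$ such that each simplex
in $\Om$ lies in one of them, so we may consider one such $D$. Let $Y_0$ be the
normed space of all $\gamma\in C(I,Y)$ with $\gamma(0)=\gamma(1)=0$, and let
$\ell(x,\theta)=(1-\theta)g_0(x)+\theta g_1(x)$. The set
\[
  N'=\{(x,\gamma)\in D\times Y_0:
     \ell(x,\theta)+\gamma(\theta)\in O \text{ for all } \theta\in I\}
\]
is open in $\R^n\times Y_0$, and $\Phi(x)=(x,H(x,\cdot\,)-\ell(x,\cdot\,))$ is
a finely continuous map $D\to N'$. By Theorem~\ref{thm-key}, for almost every
$\sigma$ in $D$, the restriction of $\Phi\circ\sigma$ to $\bdy\Delta^k$ has a
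continuous extension $z\mapsto(b(z),\gamma_z)$ from $\Delta^k$ to $N'$.

The continuous map $\ell(b(z),\theta)+\gamma_z(\theta)$ from $\Delta^k\times I$
to $O$ equals $H(\sigma(z),\theta)$ on $\bdy\Delta^k\times I$, and $g_i(b(z))$
on $\Delta^k\times\{i\}$, $i=0,1$. Since $b$ is linearly homotopic to $\sigma$
in $D$, keeping $\bdy\Delta^k$ fixed, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classes}]
Let $H$ be a fine homotopy between continuous maps $g_0$ and $g_1$. Triangulate
$\Om$ so that the conclusion of Lemma~\ref{lem-path} holds for all
$k$-simplices. Then $H$, restricted to the $(k-1)$-skeleton, extends to an
ordinary homotopy from $g_0$ to $g_1$ on the $k$-skeleton. The obstruction to
extending it further over $\tau\times I$, where $\dim\tau=i>k$, lies in
$\pi_i(N)=0$. Hence $g_0$ and $g_1$ are homotopic on $\Om$.

If also $\pi_k(N)=0$, then Proposition~\ref{prop-half} shows that every finely
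continuous map is finely homotopic to a continuous one, namely
$H(\,\cdot\,,1)$ in \eqref{eq-H}.
\end{proof}

\section{Polar sets, dimension and extension}

We now turn to the flexibility of finely continuous maps. It comes from the
freedom to prescribe their values on polar sets.

\begin{lem}\label{lem-polar}
Let $P\subset\Om$ be a polar $G_\delta$ set and let $\psi_0:\Om\to I$ be of
Baire class one. Then there is a finely continuous $\psi:\Om\to I$ with
$\psi=\psi_0$ on $P$.
\end{lem}

\begin{proof}
We follow the proof of Tietze's theorem. Let $\varphi$ be of Baire class one
with $|\varphi|\le m$ on $P$, where $m>0$. Then
$P_\pm=P\cap\{\pm\varphi\ge m/3\}$ are disjoint polar $G_\delta$ sets. By
Theorem~\ref{thm-known}\,(e), $P_\pm=\{u_\pm=\infty\}$ for some
$p$-superharmonic $u_\pm$. The functions $v_\pm=e^{-u_\pm}$ are finely
continuous and vanish exactly on $P_\pm$. Hence
\[
     \chi=\frac m3\,\frac{v_--v_+}{v_-+v_+}
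\]
is finely continuous, $|\chi|\le m/3$, and $|\varphi-\chi|\le2m/3$ on $P$.
Since $\varphi-\chi$ is again of Baire class one, this step can be iterated,
starting with $\varphi=\psi_0$. The sum of the resulting functions $\chi$
converges uniformly and equals $\psi_0$ on $P$. It remains to truncate it at
$0$ and $1$.
\end{proof}

\begin{lem}\label{lem-avoid}
Let $Z\subset\Om\times I$ and $Z_q=\{x:(x,q)\in Z\}$. Assume that each $Z_q$ is
a $G_\delta$ set, that\/ $\bigcup_{q\in I}Z_q$ is polar, and that no point
belongs to $Z_q$ for all rational $q\in I$. Then there is a finely continuous
$\psi:\Om\to I$ whose graph misses $Z$.
\end{lem}

\begin{proof}
The $F_\sigma$ sets $\Om\setm Z_q$ with rational $q$ cover $\Om$. We can thus
write $\Om=\bigcup_iA_i$, where $A_i$ is closed and misses some $Z_{q_i}$. Let
$\psi_0=q_i$ on $A_i\setm\bigcup_{l<i}A_l$. All preimages under $\psi_0$ are
$F_\sigma$ sets, so $\psi_0$ is of Baire class one, and its graph misses $Z$.
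Now apply Lemma~\ref{lem-polar} with a polar $G_\delta$ set
$P\supset\bigcup_{q\in I}Z_q$.
\end{proof}

\begin{prop}\label{prop-omit}
Every finely continuous $f:\Om\to\R^{k+1}$ is a uniform limit of finely
continuous maps omitting\/ $0$.
\end{prop}

\begin{proof}
Let $0<\eta<1$, and let $F$ be the piecewise affine map from
Proposition~\ref{prop-half}. Adding $te$ to $F(x,t)$, with $e\in\R^{k+1}$
outside a countable set, we may assume that $\bdy_tF\ne0$ in each
$(n+1)$-simplex. Then $F$ is not constant on any vertical segment, and the map
$H$ in \eqref{eq-H} is still a fine homotopy.

The $(n+1)$-simplices on which $F$ has rank at most $k$ have images of measure
zero. Choose $z\in\R^{k+1}$ outside these images, with $|z|<\eta$. Then
$F^{-1}(z)$ lies in countably many affine subspaces of dimension $n-k$, and so
its projection to $\R^n$ is polar.

The function
\[
    m(x,\theta)=\theta+\max_{0\le\theta'\le\theta}|H(x,\theta')-f(x)|
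\]
is continuous on $\Om_p\times I$ and strictly increasing in $\theta$, with
$m(x,0)=0$ and $m(x,1)>\eta$. Hence $m(x,h(x))=\eta$ defines a function
$h:\Om\to(0,1)$. It is finely continuous, since
$\{h<\theta\}=\{m(\,\cdot\,,\theta)>\eta\}$ and
$\{h>\theta\}=\{m(\,\cdot\,,\theta)<\eta\}$. Put
\[
   \widetilde H(x,q)=H\bigl(x,\tfrac12(1+q)h(x)\bigr)-z
   \quad\text{and}\quad Z=\{(x,q)\in\Om\times I:\widetilde H(x,q)=0\}.
\]
Each $Z_q$ is the zero set of a function of Baire class one, and is thus a
$G_\delta$ set. The union of the $Z_q$ is polar by the choice of $z$. If $x$
belonged to $Z_q$ for all rational $q$, then $F$ would be constant on a
vertical segment. So Lemma~\ref{lem-avoid} provides $\psi$ such that the finely
continuous map $\widetilde H(x,\psi(x))$ omits $0$. It differs from $f$ by at
most $2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
We use the criterion from Section~\ref{sect-prelim}.
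Proposition~\ref{prop-omit} gives $\dim\Om_p\le k$.

For the converse, assume that $0\in\Om$, and let $g(x)=x'/\max\{1,|x'|\}$,
where $x'\in\R^k$ consists of the first $k$ coordinates. Take a $k$-simplex
$S\subset\Om\cap(\R^k\times\{0\})$ with $0$ in its relative interior. Suppose
that $f:\Om\to\R^k\setm\{0\}$ is finely continuous and sufficiently close to
$g$. Whenever $\sigma$ is close to $S$ and $f$ is continuous on $\bdy\sigma$,
the map $f|_{\bdy\sigma}$ is homotopic in $\R^k\setm\{0\}$ to $g|_{\bdy S}$,
which has degree $\pm1$. This contradicts Theorem~\ref{thm-key}. Hence
$\dim\Om_p>k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
(a) $\Rightarrow$ (b) Let $f$ be finely continuous with $f=g$ on an open set
$W\supset A$. By Theorem~\ref{thm-key}, $\Om$ has a triangulation, subordinate
to $\{W,\Om\setm A\}$, in which all $k$-simplices are trivial. The simplices
meeting $A$ and their faces form a subcomplex $K_0\subset W$, which is a
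neighbourhood of $A$. The restriction of $f$ to the union of $K_0$ and the
$(k-1)$-skeleton extends continuously to the union $K_1$ of $K_0$ and the
$k$-skeleton.

Let $\Sigma$ be the subcomplex of the barycentric subdivision spanned by the
barycentres of the simplices not in $K_1$. These simplices have dimensions
between $k+1$ and $n$, so $\dim\Sigma\le n-k-1$. Each simplex of the subdivision
is the join of a face in $K_1$ and a face in $\Sigma$, one of which may be
empty. Projecting along the joins retracts $\Om\setm\Sigma$ onto $K_1$, and (b)
follows.

(b) $\Rightarrow$ (a) Let $f_0:\Om\setm\Sigma\to N$ be as in (b). Choose a unit
vector $e$ which is not parallel to any simplex of $\Sigma$. Choose also a
continuous function $h$ on $\Om$, with $0\le h(x)<\dist(x,\R^n\setm\Om)$, which
is positive on $\Sigma$ and vanishes near $A$. Let
\[
     Z=\{(x,q)\in\Om\times I:x+qh(x)e\in\Sigma\}.
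\]
The sets $Z_q$ are relatively closed. They lie in $\Sigma+\R e$, which is
covered by countably many affine subspaces of dimension $n-k$ and hence is
polar. Each $x$ belongs to only finitely many $Z_q$. With $\psi$ from
Lemma~\ref{lem-avoid}, the map $f(x)=f_0(x+\psi(x)h(x)e)$ is finely continuous
on $\Om$ and equals $g$ near $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-brouwer}]
(a) As $k\ge2$, Theorem~\ref{thm-classes} applies with
$N=\mathbf{C}\setm\{0\}$. So $f$ is finely homotopic to a continuous map, which
has a continuous logarithm. Lifting the homotopy through the covering map
$\exp$ gives a finely continuous logarithm of~$f$.

(b) Let $p>n-1$, so that $k=n$, and let $f$ be a self-map of the closed unit
ball which is continuous in the relative fine topology. Let $T(x)=x$ for
$|x|\le1$ and $T(x)=x/|x|^2$ for $|x|\ge1$. Since the inversion is locally
bi-Lipschitz, $g=\mathrm{id}-f\circ T$ is finely continuous on $\R^n$, and
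$|g(x)-x|\le1$. If $g$ omitted $0$, it would have degree $\pm1$ on the boundary
of almost every $n$-simplex containing $B(0,2)$, contradicting
Theorem~\ref{thm-key}. A zero of $g$ lies in the closed unit ball and is a
fixed point of $f$.

If $p\le n-1$, then $k+1\le n$. Proposition~\ref{prop-omit}, applied to the
first $k+1$ coordinates, gives a finely continuous $g:\R^n\to\R^n\setm\{0\}$
with $|g(x)-x|<1$. A fixed point $x$ of $-g/|g|$ would satisfy
$|g(x)-x|=|g(x)|+1$, so there is none.
\end{proof}

\section{Cohomology of the fine topology}

\begin{proof}[Proof of Theorem~\ref{thm-coh}]
By \eqref{eq-morita}, the homomorphism in question is the natural map
$[\Om,N]\to[\Om_p,N]$ with $N=K(G,j)$, where $K(G,0)$ is the discrete space $G$.
Theorem~\ref{thm-classes} shows that it is injective for $j\le k$, and bijective
for $j\le k-1$, i.e.\ for $j<p$. The vanishing for $j>k$ follows from
Theorem~\ref{thm-dim} and \eqref{eq-morita}. The failure of surjectivity for
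$j=k$ and $G=\Z$ is shown by the example below.
\end{proof}

\begin{example}
Assume that $B=B(0,R)\subset\Om$, write $x=(x',x'')\in\R^k\times\R^{n-k}$, and
let $N=K(\Z,k)$ with base point $*$. Take a $k$-simplex
$S\subset B\cap\R^k$ with $0$ in its relative interior. Choose disjoint closed
balls $D_i\subset\frac12S$ in $\R^k$, $i\ge i_0$, whose centres have norm
$2^{-i}$. Since $(n-k)$-planes are polar, we can make their radii less than
$2^{-i-2}$ and so small that
\[
     C_p\bigl((D_i\times\R^{n-k})\cap B(0,1)\bigr)\le2^{-i(n+1)}.
\]
Then $E=\bigcup_iD_i\times\R^{n-k}$ satisfies
$r^{p-n}\cp(E\cap B(0,r),B(0,2r))\le Cr$ for $r<1$. By translation invariance,
$E$ is thin at every point of $\{x'=0\}$.

Let $\varphi:\R^k\to N$ equal $*$ outside the interiors of the balls $D_i$, and
let it represent a fixed generator of $\pi_k(N)$ on each of them. Then
$f(x)=\varphi(x')$ is finely continuous on $\Om$, and continuous where
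$x'\ne0$. Suppose that its class in $\cH^k(\Om_p;\Z)$ comes from
$\cH^k(\Om;\Z)$. As $B$ is contractible, there is then a fine homotopy $H$ on
$B$ from $f$ to the constant $*$. We shall derive a contradiction.

Fix a small $c>0$. Consider $k$-simplices $\sigma$ and $\sigma'$ whose vertices
are within $c$ of those of $S$, and within $c\lambda$ of those of $\lambda S$,
respectively, where $0<\lambda<1$. Triangulate $\Pi=\bdy\Delta^k\times[0,1]$
without new vertices. Let $a:\Pi\to B$ be affine on each simplex and agree with
$\sigma$ and $\sigma'$ on the two ends. The linear function of $x'$ which equals
$1$ on a facet of $S$ is positive on the corresponding facets of $\sigma$ and
$\sigma'$. Hence $a(\Pi)$ lies in $B'=\{x\in B:x'\ne0\}$.

By Fubini's theorem we can fix $\sigma$ so that, for almost every $\sigma'$, all
$k$-simplices of $a$ satisfy the conclusion of Lemma~\ref{lem-path} in $B'$. The
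map $\Psi(z,\theta)=H(a(z),\theta)$, restricted to $\bdy(\Pi\times I)$, then
extends continuously to $\Pi\times I$. For $\eta>0$, the set
\[
   E'=E\cup\Bigl\{x\in B:\max_{\theta\in I}\|H(x,\theta)-H(0,\theta)\|\ge\eta\Bigr\}
\]
is thin at $0$. By Lemmas~\ref{lem-thin} and~\ref{lem-hit}, for every small
$\lambda$ we can also require that $\bdy\sigma'$ misses $E'$.

The boundary $\bdy(\Pi\times I)$ consists of $\Pi\times\{0\}$, $\Pi\times\{1\}$
and two cylinders, over $\bdy\sigma$ and $\bdy\sigma'$. The map $\Psi$ sends the
boundary of each of these four pieces to $*$. Each piece thus defines an
element of $H_k(N,*)=\Z$, and the four integers have sum zero.

The piece $\Pi\times\{1\}$ contributes $0$. So does the cylinder over
$\bdy\sigma'$ if $\eta$ is small: there $\Psi$ is homotopic, keeping the ends
fixed, to $H(0,\theta)$, which factors through $I$, and $k\ge2$. The
contribution of the cylinder over $\bdy\sigma$ does not depend on $\sigma'$.
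Finally, $\Pi\times\{0\}$ contributes, up to sign, the number of balls $D_i$
lying between the projections of $\bdy\sigma$ and $\bdy\sigma'$ to $\R^k$. This
number tends to infinity as $\lambda\to0$, which is the desired contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} {\sc Adams, D. R.} and {\sc Lewis, J. L.},
Fine and quasi connectedness in nonlinear potential theory,
{\it Ann. Inst. Fourier (Grenoble)} {\bf 35}:1 (1985), 57--73.

\bibitem{Bet} {\sc Bethuel, F.},
The approximation problem for Sobolev maps between two manifolds,
{\it Acta Math.} {\bf 167} (1991), 153--206.

\bibitem{BBL} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The Cartan, Choquet and Kellogg properties for the fine topology on metric
spaces, {\it J. Anal. Math.} {\bf 135} (2018), 59--83; arXiv:1410.5167.

\bibitem{BPV} {\sc Bousquet, P., Ponce, A. C.} and {\sc Van Schaftingen, J.},
Generic topological screening and approximation of Sobolev maps,
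arXiv:2501.18149.

\bibitem{Eng} {\sc Engelking, R.},
{\it General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{EL} {\sc Erd\H os, P.} and {\sc Lov\'asz, L.},
Problems and results on 3-chromatic hypergraphs and some related questions,
in {\it Infinite and Finite Sets}, pp.~609--627, North-Holland, Amsterdam, 1975.

\bibitem{Fug} {\sc Fuglede, B.},
Connexion en topologie fine et balayage des mesures,
{\it Ann. Inst. Fourier (Grenoble)} {\bf 21}:3 (1971), 227--244.

\bibitem{Ham} {\sc Hamilton, O. H.},
Fixed points for certain noncontinuous transformations,
{\it Proc. Amer. Math. Soc.} {\bf 8} (1957), 750--756.

\bibitem{HL} {\sc Hang, F.} and {\sc Lin, F.},
Topology of Sobolev mappings, II, {\it Acta Math.} {\bf 191} (2003), 55--107.

\bibitem{HKMaly} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Mal\'y, J.},
Connectedness in fine topologies,
{\it Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 15} (1990), 107--123.

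\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
{\it Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

\bibitem{Hu} {\sc Hu, S.-T.},
{\it Theory of Retracts}, Wayne State Univ. Press, Detroit, 1965.

\bibitem{Kil} {\sc Kilpel\"ainen, T.},
Singular solutions to $p$-Laplacian type equations,
{\it Ark. Mat.} {\bf 37} (1999), 275--289.

\bibitem{KM} {\sc Kilpel\"ainen, T.} and {\sc Mal\'y, J.},
The Wiener test and potential estimates for quasilinear elliptic equations,
{\it Acta Math.} {\bf 172} (1994), 137--161.

\bibitem{Lat} {\sc Latvala, V.},
A theorem on fine connectedness, {\it Potential Anal.} {\bf 12} (2000), 221--232.

\bibitem{LMZ} {\sc Luke\v s, J., Mal\'y, J.} and {\sc Zaj\'\i\v cek, L.},
{\it Fine Topology Methods in Real Analysis and Potential Theory},
Lecture Notes in Math. {\bf 1189}, Springer, Berlin, 1986.

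\bibitem{MZ} {\sc Mal\'y, J.} and {\sc Ziemer, W. P.},
{\it Fine Regularity of Solutions of Elliptic Partial Differential Equations},
Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Mor} {\sc Morita, K.},
\v Cech cohomology and covering dimension for topological spaces,
{\it Fund. Math.} {\bf 87} (1975), 31--52.

\bibitem{Mun} {\sc Munkres, J. R.},
{\it Elementary Differential Topology}, revised ed.,
Princeton Univ. Press, Princeton, NJ, 1966.

\bibitem{Sta} {\sc Stallings, J.},
Fixed point theorems for connectivity maps,
{\it Fund. Math.} {\bf 47} (1959), 249--263.

\bibitem{Whi} {\sc White, B.},
Homotopy classes in Sobolev spaces and the existence of energy minimizing maps,
{\it Acta Math.} {\bf 160} (1988), 1--17.

\end{thebibliography}

\end{document}
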